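\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rk}{Remark}
\newtheorem*{defi}{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\fout}{f^{\mathrm{out}}}
\renewcommand{\arraystretch}{1.4}

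\title{A short proof of the scaling limit\\ of random minimal factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
Draw the transpositions of a uniform minimal factorization of the $n$-cycle, one after the other, as chords of the unit disk. Th\'evenin proved that the resulting process of laminations converges, on the time scale $\sqrt n$, to a process which represents the Aldous--Pitman fragmentation of the Brownian tree. We give a short proof of this theorem, on the whole time interval $[0,+\infty]$, which uses neither random trees nor an invariance principle. The joint law of any $k$ factors is a product over the regions cut out by their chords. Stirling's formula turns this product into the $k$-point correlation function of the Brownian chords, and the method of moments applies.
\end{abstract}

\section{Introduction}

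This paper gives a new proof of the functional limit theorem for random minimal factorizations, due to Th\'evenin \cite[Theorem 1.2]{The19}. We describe the discrete and the continuous process, state the theorem, and then explain how our argument differs from the existing ones.

\subsection{Laminations and minimal factorizations}

A \emph{lamination} is a closed subset of the closed unit disk which consists of the unit circle $\bS^1$ and of chords that do not meet in the open disk. Laminations are compared in the Hausdorff distance $d_H$. An interval $J=(g,d]\subset(0,1]$ codes the chord
\[
\chi(J)\coloneqq\big[e^{-2i\pi g},e^{-2i\pi d}\big].
\]

Let $\kM_n$ be the set of \emph{minimal factorizations} of the $n$-cycle, that is, of sequences of transpositions $(t_1,\dots,t_{n-1})$ with $t_1\cdots t_{n-1}=(1\,2\,\cdots\,n)$. Products are read from left to right. D\'enes' formula \cite{Den59} states that
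\begin{equation}\label{eq:denes}
|\kM_n|=n^{n-2}\qquad(n\geq1).
\end{equation}
Take $(t_1,\dots,t_{n-1})$ uniformly in $\kM_n$, write $t_i=(a_i\,b_i)$ with $a_i<b_i$, and set
\[
J^{(n)}_i\coloneqq\Big(\frac{a_i}n,\frac{b_i}n\Big],\qquad
\cL^{(n)}_c\coloneqq\bS^1\cup\bigcup_{i\leq\min(c\sqrt n,\,n-1)}\chi\big(J^{(n)}_i\big),\qquad c\in[0,+\infty].
\]
These chords do not cross. This is known from Goulden and Yong \cite{GY02}, and also follows from Lemma~\ref{lem:discrete} below.

\subsection{The limiting process}

By an \emph{excursion} of duration $\zeta=\zeta(f)$ we mean a continuous function $f$ on $[0,\zeta]$ which vanishes at both ends and is positive in between. For $y>0$, call $(g,d]$ a \emph{level interval} of $f$, at level $y$, if $(g,d)$ is a connected component of $\{f>y\}$. Any two level intervals are nested or disjoint. We put on them the measure
\[
\Lambda_f\coloneqq2\int_0^\infty\dd y\sum_{J\text{ at level }y}\delta_J .
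\]
Equivalently, if $(g,d)$ denotes the component of $\{f>y\}$ which contains $s$, then $\Lambda_f$ is the image under $(s,y)\mapsto(g,d]$ of the measure
\begin{equation}\label{eq:epigraph}
\frac{2}{d-g}\,\one_{0<y<f(s)}\,\dd s\,\dd y .
\end{equation}

Let $\be$ be the standard Brownian excursion of duration $1$. Given $\be$, let $\xi$ be a Poisson point process of pairs $(J,r)$, $r\in\R_+$, with intensity $\Lambda_\be(\dd J)\,\dd r$. Define
\[
\bL_c\coloneqq\bS^1\cup\bigcup_{(J,r)\in\xi,\ r\leq c}\chi(J)\quad(c<\infty),
\qquad
\bL_\infty\coloneqq\overline{\bigcup_{c<\infty}\bL_c}.
\]
This is the process $(\bL^{(2)}_c)$ of \cite{The19}. Its chords correspond to Poissonian cuts of the tree coded by $\be$, as in the fragmentation of Aldous and Pitman \cite{AP98}, and $\bL_\infty$ is Aldous' Brownian triangulation \cite{Ald94}.

\begin{thm}[Th\'evenin]\label{thm:main}
In the space of c\`adl\`ag lamination-valued functions on the compact interval $[0,+\infty]$, with the Skorokhod $J_1$ topology,
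\[
\big(\cL^{(n)}_c\big)_{c\in[0,+\infty]}
\quad\xrightarrow[n\to\infty]{(d)}\quad
\big(\bL_c\big)_{c\in[0,+\infty]}.
\]
\end{thm}

\begin{rk}
In \cite{The19}, the intensity \eqref{eq:epigraph} is written with the components of $\{f\geq y\}$. This only matters at the countably many levels of local minima, so the process is the same. The coding function is described there as a multiple of $\be$. The choice of the multiple amounts to a linear change of time, and we take $\be$ itself, as in \cite{The20}.
\end{rk}

\paragraph*{Earlier proofs.}
F\'eray and Kortchemski \cite{FK18} obtained the convergence for fixed $c$, through two-type Galton--Watson trees. The proof of Theorem~\ref{thm:main} in \cite{The19} maps the factorization to a labelled plane tree by the Goulden--Yong bijection. It combines the invariance principle for contour functions, a limit theorem for cut processes, and a coupling of Poissonian cuts with uniform labellings. Its main difficulty is that the labels of the tree are tied to the planar order. This is overcome by a shuffling operation, whose effect is controlled by estimates on large branching points. An extension to factorizations into longer cycles \cite{The20} also goes through labelled trees, and the extension to higher genus \cite{FLT21} takes Theorem~\ref{thm:main} as an input. Berzunza Ojeda, Holmgren and Th\'evenin \cite{BHT21} give a general convergence criterion for plane trees cut in uniform order, which does not address the constraint on the labels.

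\subsection{An approach by correlation functions}

We compare the two families of chords directly. Hurwitz moves \cite{Hur91} bring any $k$ factors to the front of a factorization without altering them. D\'enes' formula then shows that their joint law is proportional to $\prod_{j=0}^k w(nx_j)$, where $x_0,\dots,x_k$ are the fractions of the circle which bound the $k+1$ regions cut out by the chords, and
\[
w(m)\coloneqq e^{-m}\frac{m^{m-2}}{(m-1)!}.
\]
On the Brownian side, the measure $\E[\Lambda_\be^{\otimes k}]$ has a density proportional to $\prod_{j=0}^k\nu(x_j)$, where
\[
\nu(x)\coloneqq(2\pi x^3)^{-1/2}.
\]
Stirling's formula says that $w(m)\sim\nu(m)$. This is the only asymptotic estimate in the proof.

Several ingredients come from earlier work. Counting the completions of a prefix by D\'enes' formula is how F\'eray and Kortchemski find the law of a partial product, and they state the case $k=1$ of our discrete formula \cite[Section 1.2]{FK18}. The identity \eqref{eq:cut}, which describes one cut of a Brownian excursion, is a form of the path decomposition of Evans and Winter \cite{EW06} (see also \cite{AS02}), and the weights $x^{-3/2}$ are familiar from \cite{Ald94,AP98}. Large times are handled through the maximality of the Brownian triangulation \cite[Proposition 2.1]{LGP08}, as in \cite{FK18,The19}. We prove all of these in the form that we need. Deducing the convergence of a point process from its factorial moments is classical; see \cite{Sun26} for a recent use on critical random graphs. Our contribution is to observe that the correlation functions of all orders, jointly in space and time, are explicit on both sides, and that they suffice to prove the theorem.

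Apart from \eqref{eq:denes}, we only quote textbook facts on point processes and on the Brownian excursion. They are stated where they are used. The results of \cite{The19} on stable trees and L\'evy processes are neither used nor reproved.

\paragraph*{Outline.}
Section~\ref{sec:laminations} reduces Theorem~\ref{thm:main} to the convergence of a point process. Section~\ref{sec:points} establishes the two product formulas and derives this convergence.

\section*{Notations}

We write $|J|$ for the length of an interval $J$, and $A^\eta$ for the open $\eta$-neighbourhood of a subset $A$ of the disk. Two chords \emph{cross} if their four endpoints are distinct and alternate around the circle. This is an open condition on the endpoints.

\section{From point processes to laminations}\label{sec:laminations}

Here we show that it is enough to follow the long chords which appear in bounded time.

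\subsection*{Notations of Section \ref{sec:laminations}}

\begin{center}
\begin{tabular}{|c|c|}
\hline
$\cI$ & intervals $J=(g,d]\subset(0,1]$ with $0<|J|<1$\\
\hline
$\cI_\epsilon$ & intervals $J\in\cI$ with $\epsilon\leq|J|\leq1-\epsilon$\\
\hline
$\xi_n$ & point process with atoms $(J^{(n)}_i,i/\sqrt n)$, $1\leq i\leq n-1$\\
\hline
\end{tabular}
\end{center}

\subsection{Proof of the main theorem}

Identify $(g,d]$ with the point $(g,d)$ of $\R^2$. Then $\cI$ is locally compact, each $\cI_\epsilon$ is compact, and every compact subset of $\cI$ lies in some $\cI_\epsilon$. At each level, at most $1/\epsilon$ level intervals of $\be$ belong to $\cI_\epsilon$, so that
\begin{equation}\label{eq:bound}
\Lambda_\be(\cI_\epsilon)\leq\frac2\epsilon\max\be .
\end{equation}
The right-hand side has finite exponential moments of all orders, since $\be$ is distributed as the norm of a three-dimensional Brownian bridge \cite[Chapter XII, \S4]{RY99}. In particular $\xi$ is almost surely locally finite on $\cI\times\R_+$. Moreover,
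\begin{equation}\label{eq:short}
\chi(J)\subset(\bS^1)^{\pi\epsilon}\qquad\text{for all }J\in\cI\setminus\cI_\epsilon .
\end{equation}
It follows that each $\bL_c$ is closed and that $c\mapsto\bL_c$ is c\`adl\`ag. By compactness, $\bL_c\to\bL_\infty$ as $c\to\infty$.

The theorem rests on the next two statements.

\begin{prop}\label{prop:points}
As $n\to\infty$, $\xi_n$ converges in distribution to $\xi$, for the vague topology on $\cI\times\R_+$.
\end{prop}

\begin{lem}\label{lem:maximal}
Almost surely, every chord which is not contained in $\bL_\infty$ crosses $\chi(J)$ for some atom $(J,r)$ of $\xi$.
\end{lem}

We first deduce the theorem from them. Recall that the space of locally finite point measures is Polish. Recall also that, if $\xi_n\to\xi$ vaguely and $\xi$ has no atom on the boundary of a compact set, then the atoms of $\xi_n$ in this set can be numbered, for large $n$, so as to converge one by one to those of $\xi$ \cite[Propositions 3.13 and 3.17]{Res87}.

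\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:points} and Lemma~\ref{lem:maximal}]
The two lamination-valued processes are functions of $\xi_n$ and $\xi$. By Skorokhod's representation theorem we may therefore assume that $\xi_n\to\xi$ almost surely. Fix an outcome for which this convergence and Lemma~\ref{lem:maximal} hold, and for which the atoms of $\xi$ have distinct positive times. Fix $\eta>0$.

\emph{The final lamination.} We claim that, for large $n$,
\begin{equation}\label{eq:upper}
\cL^{(n)}_\infty\subset(\bL_\infty)^\eta .
\end{equation}
Otherwise, along a subsequence, chords of $\cL^{(n)}_\infty$ converge to a chord which is not contained in $\bL_\infty$. This chord crosses $\chi(J)$ for some atom $(J,r)$ of $\xi$. But $(J,r)$ is a limit of atoms of $\xi_n$. So two chords of $\cL^{(n)}_\infty$ cross for some $n$, which is impossible.

\emph{Bounded times.} Choose $C<\infty$ with $\bL_\infty\subset(\bL_C)^\eta$, and $0<\epsilon<\eta/\pi$, such that $\xi$ has no atom on the boundary of $\cI_\epsilon\times[0,C]$. Let $(K_j,r_j)_{1\leq j\leq m}$ be its atoms in this set, with $0<r_1<\dots<r_m<C$. For large $n$, the atoms of $\xi_n$ in this set are $m$ points $(K^n_j,r^n_j)$, which converge to $(K_j,r_j)$. Let $\lambda_n$ be the increasing homeomorphism of $[0,+\infty]$ which fixes $0$ and every point of $[C,+\infty]$, maps $r_j$ to $r_j^n$, and is affine in between. It tends uniformly to the identity. Since $r_j^n\leq\lambda_n(c)$ if and only if $r_j\leq c$, \eqref{eq:short} gives, for large $n$,
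\[
\sup_{c\leq C}d_H\big(\cL^{(n)}_{\lambda_n(c)},\bL_c\big)<\eta .
\]

\emph{Large times.} Use this bound at $c=C$, together with \eqref{eq:upper} and monotonicity. For large $n$ and all $c\in[C,+\infty]$, we get
\[
\bL_c\subset(\bL_C)^\eta\subset\big(\cL^{(n)}_c\big)^{2\eta}
\qquad\text{and}\qquad
\cL^{(n)}_c\subset(\bL_\infty)^\eta\subset(\bL_c)^{2\eta}.
\]
Hence $d_H(\cL^{(n)}_{\lambda_n(c)},\bL_c)\leq2\eta$ for all $c\in[0,+\infty]$ when $n$ is large. As $\eta$ is arbitrary, the Skorokhod distance tends to $0$.
\end{proof}

\subsection{Proof of the maximality lemma}

We adapt the argument of \cite[Proposition 2.1]{LGP08}. It uses the standard fact that, almost surely, $\be$ takes distinct values at distinct times of local minimum in $(0,1)$.

\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
Let $J$ be a level interval of $\be$ at level $y$, and let $s$ be an interior point of $J$. The level interval at level $y'$ which contains $s$ tends to $J$ as $y'\downarrow y$. So $J$ is in the support of $\Lambda_\be$. Since time ranges over all of $\R_+$, the intervals of the atoms of $\xi$ are almost surely dense in this support. It is therefore enough to prove the following: if $K=(a,b]\in\cI$ and $\chi(K)$ crosses the chord of no level interval, then $K$ is a limit of level intervals.

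Let $m\coloneqq\min_{[a,b]}\be$. If $\be(a)>m$, take $y\in(m,\be(a))$. The component $(g,d)$ of $\{\be>y\}$ which contains $a$ satisfies $0<g<a<d<b$, which gives a crossing. Thus $\be(a)=m$, and in the same way $\be(b)=m$. We have $m>0$ because $K\neq(0,1]$.

If $\be>m$ on $(a,b)$, then $K$ is itself a level interval. Otherwise $\be$ has a local minimum of value $m$ inside $(a,b)$, so that neither $a$ nor $b$ is a time of local minimum. Then $\be$ takes values below $m$ arbitrarily close to the left of $a$ and to the right of $b$. The level interval at level $y$ which contains $[a,b]$ therefore tends to $K$ as $y\uparrow m$.
\end{proof}

\section{Convergence of the point processes}\label{sec:points}

It remains to prove Proposition~\ref{prop:points}. We state the two product formulas and a comparison between them, derive the proposition, and then prove these three lemmas.

\subsection*{Notations of Section \ref{sec:points}}

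\begin{center}
\begin{tabular}{|c|c|}
\hline
$\bJ$, $\dd\bJ$ & a tuple $(J_1,\dots,J_k)\in\cI^k$, Lebesgue measure on its $2k$ endpoints\\
\hline
$x_0,\dots,x_k$ & lengths of the pieces of $\bJ$\\
\hline
$p_n$, $\rho_k$ & discrete and continuous product formulas\\
\hline
$\lceil\bJ\rceil_n$ & $\bJ$ with each endpoint rounded up to a multiple of $1/n$\\
\hline
\end{tabular}
\end{center}

\subsection{Two product formulas}

\begin{defi}
The \emph{pieces} of $\bJ\in\cI^k$ are the classes of points of $(0,1]$ which belong to exactly the same intervals among $J_1,\dots,J_k$. For $k=0$ the only piece is $(0,1]$. We call $\bJ$ \emph{admissible} if, for each $1\leq l\leq k$, the two endpoints of $J_l$ lie in the same piece of $(J_1,\dots,J_{l-1})$.
\end{defi}

In other words, no endpoint is $0$ and, for $j<l$, the interval $J_j$ contains both endpoints of $J_l$ or neither. The intervals of an admissible tuple are thus distinct, and pairwise nested or disjoint. Conversely, if the $2k$ endpoints are distinct and nonzero, intervals which are pairwise nested or disjoint form an admissible tuple.

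Let $\bJ$ be admissible and put $J_0\coloneqq(0,1]$. The piece of a point is determined by the smallest $J_j$ which contains it, so $(J_1,\dots,J_l)$ has at most $l+1$ pieces. On the other hand, $J_l$ contains exactly one of its two endpoints, so it splits the piece in which they lie. By induction, $J_l$ splits no other piece, and $\bJ$ has exactly $k+1$ pieces, namely
\[
F_j\coloneqq J_j\setminus\bigcup_{l:\ J_l\subsetneq J_j}J_l,\qquad0\leq j\leq k .
\]
Each is a nonempty finite union of half-open intervals, so its length $x_j$ is positive. For $n>k$ we set
\[
\rho_k(\bJ)\coloneqq\frac1{\nu(1)}\prod_{j=0}^k\nu(x_j),
\qquad
p_n(\bJ)\coloneqq\frac{(n-1-k)!}{(n-1)!}\,\frac1{w(n)}\prod_{j=0}^kw(nx_j).
\]
The second quantity is only defined for \emph{lattice tuples}, those whose endpoints lie in $\{1/n,2/n,\dots,1\}$. If $\bJ$ is not admissible, both quantities are set to $0$.

\begin{lem}\label{lem:discrete}
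For all $1\leq i_1<\dots<i_k\leq n-1$ and every lattice tuple $\bJ$,
\[
\P\big(J^{(n)}_{i_1}=J_1,\dots,J^{(n)}_{i_k}=J_k\big)=p_n(\bJ).
\]
\end{lem}

\begin{lem}\label{lem:brownian}
For all $k\geq1$, we have $\E\big[\Lambda_\be^{\otimes k}(\dd\bJ)\big]=\rho_k(\bJ)\,\dd\bJ$.
\end{lem}

\begin{lem}\label{lem:local}
For all $k\geq1$ and $\epsilon>0$, the functions $\rho_{n,k}(\bJ)\coloneqq n^{5k/2}p_n(\lceil\bJ\rceil_n)$ converge to $\rho_k$ in $L^1(\cI_\epsilon^k)$ as $n\to\infty$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:points} from the three lemmas]
By the Laplace functional criterion \cite[Proposition 3.19]{Res87}, it suffices to show that $\E[e^{-\int h\,\dd\xi_n}]\to\E[e^{-\int h\,\dd\xi}]$ for every continuous $h\geq0$ with compact support, say in $\cI_{2\epsilon}\times[0,C]$. Set
\[
\phi\coloneqq1-e^{-h},\qquad
u_i\coloneqq\phi\big(J^{(n)}_i,i/\sqrt n\big),\qquad
Z\coloneqq\int\phi(J,r)\,\Lambda_\be(\dd J)\,\dd r .
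\]
The two Laplace functionals are $\E[\prod_i(1-u_i)]$ and $\E[e^{-Z}]$.

Let $S_{n,k}\coloneqq\sum_{i_1<\dots<i_k}u_{i_1}\cdots u_{i_k}$, with $S_{n,0}=1$. By Lemma~\ref{lem:discrete}, its expectation is a sum over lattice tuples and over indices. We write this sum as an integral, in which each term occupies a box of volume $n^{-2k}n^{-k/2}$. For large $n$,
\[
\E[S_{n,k}]=\int_{\cI_\epsilon^k\times[0,C]^k}\rho_{n,k}(\bJ)\,
\one_{\bar r_1<\dots<\bar r_k}\prod_{j=1}^k\phi\big(\lceil J_j\rceil_n,\bar r_j\big)\,\dd\bJ\,\dd r_1\cdots\dd r_k ,
\]
where $\bar r\coloneqq\lceil r\sqrt n\rceil/\sqrt n$. The factor which multiplies $\rho_{n,k}$ is bounded by $1$ and converges almost everywhere. Lemma~\ref{lem:local}, and then Lemma~\ref{lem:brownian} and symmetry, give
\[
\E[S_{n,k}]\xrightarrow[n\to\infty]{}\int\rho_k(\bJ)\,\one_{r_1<\dots<r_k}\prod_{j=1}^k\phi(J_j,r_j)\,\dd\bJ\,\dd r_1\cdots\dd r_k=\frac{\E[Z^k]}{k!}.
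\]
Since $0\leq u_i\leq1$ and $Z\geq0$, the Bonferroni inequalities and Taylor's formula show that, for every $m\geq1$,
\[
\Big|\prod_i(1-u_i)-\sum_{k<m}(-1)^kS_{n,k}\Big|\leq S_{n,m},
\qquad
\Big|e^{-Z}-\sum_{k<m}\frac{(-Z)^k}{k!}\Big|\leq\frac{Z^m}{m!}.
\]
Therefore
\[
\limsup_{n\to\infty}\Big|\E\Big[\prod_i(1-u_i)\Big]-\E\big[e^{-Z}\big]\Big|\leq\frac{2\,\E[Z^m]}{m!}.
\]
The right-hand side tends to $0$ as $m\to\infty$, because $\E[e^Z]<\infty$ by \eqref{eq:bound}.
\end{proof}

\subsection{Proof of the discrete formula}

\begin{proof}[Proof of Lemma~\ref{lem:discrete}]
The Hurwitz move, which replaces two consecutive factors $(t,t')$ by $(t',t'tt')$, is a bijection of $\kM_n$. It moves $t'$ one step to the left without changing it. Move in this way the factor of index $i_1$ to position $1$, then the factor of index $i_2$ to position $2$, and so on. This shows that $(t_{i_1},\dots,t_{i_k})$ has the law of $(t_1,\dots,t_k)$.

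Let $\tau_l$ be the transposition coded by $J_l$. Put $\sigma_0\coloneqq(1\,2\,\cdots\,n)$ and $\sigma_l\coloneqq\tau_l\sigma_{l-1}$. The elements of $\kM_n$ which begin with $\tau_1,\dots,\tau_k$ correspond to the factorizations of $\sigma_k$ into $n-1-k$ transpositions. Multiplication by $(a\,b)$ splits a cycle in two if it contains both $a$ and $b$, and merges two cycles otherwise. A product of $n-1-k$ transpositions thus has at least $k+1$ cycles. So there is no such factorization unless each $\tau_l$ splits a cycle of $\sigma_{l-1}$.

Suppose that a cycle of $\sigma$ runs through its support $B$ in increasing cyclic order, and let $a<b$ be in $B$. The permutation $(a\,b)\sigma$ sends $a$ to $\sigma(b)$ and $b$ to $\sigma(a)$. This cycle is therefore replaced by two increasing cycles, with supports $B\cap(a,b]$ and $B\setminus(a,b]$. Pieces split by the same rule. By induction, each $\tau_l$ splits a cycle if and only if $\bJ$ is admissible, and the cycles of $\sigma_k$ then have supports $\{i: i/n\in F_j\}$ and lengths $n_j\coloneqq nx_j$.

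In that case, remove one by one from the left the $n-1-k$ factors of a factorization of $\sigma_k$. The number of cycles goes from $k+1$ to $n$, so every step is a split. Hence these factorizations are exactly the interleavings of minimal factorizations of the $k+1$ cycles. By \eqref{eq:denes}, their number is
\[
(n-1-k)!\prod_{j=0}^k\frac{n_j^{\,n_j-2}}{(n_j-1)!}=(n-1-k)!\;e^n\prod_{j=0}^kw(n_j).
\]
We conclude by dividing by $|\kM_n|=(n-1)!\,e^nw(n)$.
\end{proof}

\subsection{Proof of the Brownian formula}

Let $\P_z$ be the law of the excursion $\sqrt z\,\be(\cdot/z)$, of duration $z$. It\^o's measure and its pointed version are
\[
\bN\coloneqq\int_0^\infty\nu(z)\,\P_z\,\dd z,
\qquad
\bM(\dd f,\dd s)\coloneqq\bN(\dd f)\,\one_{0<s<\zeta(f)}\,\dd s .
\]
We use the following classical description of $\bM$. It is \cite[Theorem XII.4.7]{RY99} combined with Williams' time reversal; our $\bN$ is twice the measure $n_+$ of that book.

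\begin{thm*}[Bismut's decomposition]
Under $\bM$, the height $f(s)$ has distribution $2\,\dd a$ on $(0,\infty)$. Given $f(s)=a$, the paths $f(s-\cdot)$ and $f(s+\cdot)$ are independent Brownian motions, started from $a$ and stopped when they hit $0$.
\end{thm*}

\begin{proof}[Proof of Lemma~\ref{lem:brownian}]
\emph{One cut.} A level interval $J=(g,d]$ at level $y$ splits $f$ into two excursions. The first is $\fin\coloneqq f(g+\cdot)-y$, of duration $|J|$. The second, $\fout$, is obtained from $f$ by deleting the time interval $J$.

Consider the measure $2\,\bM(\dd f,\dd s)\one_{0<y<f(s)}\dd y$, and let $J$ be the level interval at level $y$ which contains $s$. The pair $(y,f(s)-y)$ has distribution $(2\,\dd y)(2\,\dd y')$ on $(0,\infty)^2$. Apply the strong Markov property to each of the two Brownian motions when it first hits $y$. The parts before these times form $\fin$, and the parts after them form $\fout$. By Bismut's decomposition again, $(\fin,s-g)$ and $(\fout,g)$ have joint distribution $\bM\otimes\bM$. Now divide by $d-g=\zeta(\fin)$ and integrate out $s$. In view of \eqref{eq:epigraph}, under $\bN(\dd f)\Lambda_f(\dd J)$,
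\begin{equation}\label{eq:cut}
\big(|J|,(\fout,g)\big)\quad\text{has distribution}\quad\nu(x)\,\dd x\otimes\bM .
\end{equation}

\emph{Several cuts.} We show by induction on $k$ that, under $\bN(\dd f)\Lambda_f^{\otimes k}(\dd\bJ)$, the pair $(\zeta,\bJ)$ has density $\prod_{j=0}^k\nu(x_j)$ on the set where $J_1,\dots,J_k$ are distinct subintervals of $(0,\zeta)$, pairwise nested or disjoint. Here the $x_j$ are the lengths of the pieces into which they cut $(0,\zeta]$. For $k=0$ this is the definition of $\bN$.

Let $k\geq1$. As $\Lambda_f$ has no atoms, both measures are carried by the set just described. Both are invariant under permutations of the intervals. It is thus enough to compare them on the subset where $J_k=(g,g+x]$ contains no other $J_j$.

Cut $f$ along $J_k$. At every level other than that of $J_k$, deleting $J_k$ gives a bijection $J\mapsto J'$ from the level intervals of $f$ which are not contained in $J_k$ onto the level intervals of $\fout$. It therefore maps the restriction of $\Lambda_f$ to the former onto $\Lambda_{\fout}$. Write $\zeta'\coloneqq\zeta(\fout)$. By \eqref{eq:cut} and the induction hypothesis, $(x,g,\zeta',J'_1,\dots,J'_{k-1})$ has density
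\[
\nu(x)\,\one_{0<g<\zeta'}\prod_{j=0}^{k-1}\nu(x'_j),
\]
where the $x_j'$ are the lengths of the pieces cut in $(0,\zeta']$ by $J'_1,\dots,J'_{k-1}$. We recover $(\zeta,\bJ)$ by adding $x$ to $\zeta'$ and to every endpoint larger than $g$, and by setting $J_k=(g,g+x]$. Up to null sets, this is a piecewise linear bijection onto our subset, and it preserves Lebesgue measure. The new pieces have lengths $x'_0,\dots,x'_{k-1},x$. This completes the induction.

\emph{Scaling.} By the previous step, $(\zeta,\bJ/\zeta)$ has density
\[
z^{2k}\prod_{j=0}^k\nu(zx_j)=z^{k/2}\,\nu(z)\,\rho_k(\bJ)
\]
at $(z,\bJ)$ when $\bJ$ is admissible, and $0$ elsewhere. On the other hand, for $f=\sqrt z\,\be(\cdot/z)$, the image of $\Lambda_f$ under $J\mapsto J/z$ is $\sqrt z\,\Lambda_\be$. So the same pair has distribution $z^{k/2}\nu(z)\,\dd z\otimes\E[\Lambda_\be^{\otimes k}]$. Comparing the two expressions proves the lemma.
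\end{proof}

\subsection{Comparison of the two formulas}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For an admissible lattice tuple $\bK$ with pieces of lengths $x_j$, the homogeneity of $\nu$ gives
\begin{equation}\label{eq:ratio}
\frac{n^{5k/2}p_n(\bK)}{\rho_k(\bK)}
=\frac{n^k(n-1-k)!}{(n-1)!}\cdot\frac{\nu(n)}{w(n)}\cdot\prod_{j=0}^k\frac{w(nx_j)}{\nu(nx_j)} .
\end{equation}
By Stirling's formula, this ratio is bounded by a constant which depends only on $k$, and it tends to $1$ when all the $nx_j$ tend to infinity. If the endpoints of $\bJ$ are distinct and nonzero, rounding preserves their strict order for large $n$. Hence $\rho_{n,k}\to\rho_k$ almost everywhere, and we only have to check uniform integrability on $\cI_\epsilon^k$.

Let $\bK$ be an admissible lattice tuple, and call \emph{cell} of $\bK$ the cube $\{\bJ:\lceil\bJ\rceil_n=\bK\}$. For each $l$, move the two endpoints of $K_l$ to the left, by any two amounts in $\big(\frac{l-1}{kn},\frac l{kn}\big)$. The tuples $\bJ$ obtained in this way fill a proportion $k^{-2k}$ of the cell. For $j<l$, an endpoint of the $l$-th interval is less than or equal to an endpoint of the $j$-th after the move if and only if it was so before. Thus $\bJ$ is admissible, and its intervals satisfy the same inclusions as those of $\bK$.

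The length of each interval changes by less than $1/(kn)$. The length of a piece is that of one interval minus those of its maximal proper subintervals in the tuple, so it changes by less than $1/n$. As it was at least $1/n$, it at most doubles, and $\rho_k(\bK)\leq2^{3(k+1)/2}\rho_k(\bJ)$.

Together with \eqref{eq:ratio}, this shows that $\rho_{n,k}$ is bounded on each cell by a constant, depending only on $k$, times the average of $\rho_k$ over that cell. For $n>4/\epsilon$, the cells which meet $\cI_\epsilon^k$ lie in $\cI_{\epsilon/2}^k$. On these cells, the averages are conditional expectations, for Lebesgue measure on $[0,1]^{2k}$, of the fixed function $\rho_k\one_{\cI_{\epsilon/2}^k}$. This function is integrable by Lemma~\ref{lem:brownian} and \eqref{eq:bound}. Its conditional expectations are therefore uniformly integrable, and so are the $\rho_{n,k}$ on $\cI_\epsilon^k$.
\end{proof}

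\end{document}
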